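\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\def\cO{\mathcal{O}}\def\cE{\mathcal{E}}\def\cS{\mathcal{S}}
\def\CC{\mathbb C}\def\PP{\mathbb P}
\def\a{\alpha}\def\om{\omega}\def\la{\lambda}\def\ot{\otimes}\def\op{\oplus}
\def\ra{\rightarrow}\def\we{\wedge}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Unstable exceptional bundles on generalized Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Must an exceptional vector bundle on a Fano manifold of Picard number one be stable, as it is on $\PP^2$ and $\PP^3$? We show that the answer is no. Exceptional bundles that are not even semistable exist on every rational homogeneous space of Picard number one, apart from projective spaces, quadrics and six other varieties, which we leave undecided. On Grassmannians, their Harder--Narasimhan filtrations can be arbitrarily long.
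\end{abstract}

\maketitle

\section{Generalized Grassmannians}

Let $G$ be a simple, simply connected complex algebraic group. We identify the nodes of its Dynkin diagram $\Delta$ with the simple roots, numbered as in \cite{bou}. A node $\a=\a_i$ determines a fundamental weight $\om_\a=\om_i$ and a maximal parabolic subgroup $P=P_i$. The quotient $X=G/P$ is called a {\it generalized Grassmannian}. These varieties are Fano, and they are exactly the rational homogeneous spaces of Picard number one.

For the classical groups we get the Grassmannians $Gr(k,n)$, and the Grassmannians $OG(k,n)$ and $IG(k,2n)$ of isotropic subspaces for a quadratic or a symplectic form. Among them are the spinor varieties $D_n/P_n$ and the Lagrangian Grassmannians $LG(n,2n)=C_n/P_n$. Besides the isomorphisms coming from symmetries of $\Delta$, we have
$$C_n/P_1=\PP^{2n-1},\qquad B_{n-1}/P_{n-1}=D_n/P_n,\qquad G_2/P_1=Q^5.$$
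The varieties $Gr(2,4)$, $LG(2,4)$ and $D_4/P_4$ are also quadrics. We will use that $IG(2,6)$ is a hyperplane section of $Gr(2,6)$, and that $F_4/P_4$ is a hyperplane section of the Cayley plane $E_6/P_1$, see \cite{LM}.

\medskip
Let $\cO(1)$ be the ample generator of the Picard group of $X$. A torsion free sheaf $F\ne 0$ with determinant $\cO(c)$ has {\it degree} $c$ and {\it slope} $\mu(F)=c/\rk F$. Stability and semistability will always refer to this slope. We call $F$ {\it unstable} if it is not semistable, that is, if it has a subsheaf of strictly bigger slope.

\section{Homogeneous bundles on generalized Grassmannians}

\subsection{Tautological bundles}
Let $L$ be a Levi factor of $P$; its Dynkin diagram is $\Delta\setminus\{\a\}$. The irreducible homogeneous bundles $\cE_\la$ on $X$ are indexed by the $L$-dominant weights $\la$ of $G$. We normalize them so that $\cE_{\om_\a}=\cO(1)$. If $\la$ is dominant, then $\cE_\la$ is globally generated, and $H^0(X,\cE_\la)$ is the dual of the irreducible $G$-module $V_\la$. Duals and tensor products of these bundles are computed like those of the irreducible $L$-modules with the same highest weights.

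The bundles $\cE_\la$ are stable \cite{ra,um}, and their slope is a linear function of $\la$.

\medskip\noindent {\it Example 1}. Suppose that a connected component of $\Delta\setminus\{\a\}$ is a chain $\beta_1,\ldots,\beta_{k-1}$ of type $A_{k-1}$, with $k\ge 2$, and that $\a$ is joined to $\beta_{k-c}$ by a simple edge. Set
$$\om=\om_{\beta_1},\qquad \om'=\om_{\beta_{k-1}},\qquad J=\{\beta_1,\beta_{k-1}\}.$$
The $L$-module with highest weight $\om$ has weights $\om-\beta_1-\cdots-\beta_i$, for $0\le i<k$. Their coefficient on $\om_\a$ is one if $i\ge k-c$, and zero otherwise. The lowest weight is $\om_\a-\om'$. Hence $\cS=\cE_\om$ has rank $k$ and degree $c$, and $\cS^\vee=\cE_{\om'}(-1)$.

When $c=1$ we call the chain a {\it tail}. On $Gr(k,n)$, the tail $\a_1,\ldots,\a_{k-1}$ gives the dual of the universal subbundle. We will also need the following cases, where $k=n$:
\begin{itemize}
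\item $X=D_n/P_n$, with the chain $\a_1,\ldots,\a_{n-1}$ and $c=2$;
\item $X=E_n/P_2$, with the chain $\a_n,\ldots,\a_4,\a_3,\a_1$ and $c=3$.
\end{itemize}
By Pieri's rule,
\begin{equation}\label{pieri}
\cE_{a\om}\ot\cE_{b\om'}=\bigoplus_{0\le j\le\min(a,b)}\cE_{(a-j)\om+(b-j)\om'}(j).
\end{equation}

\medskip\noindent {\it Example 2}. Let $X=E_n/P_1$, with $n=6,7,8$. Then $\Delta\setminus\{\a\}$ has type $D_{n-1}$. Set
$$\om=\om'=\om_n,\qquad J=\{\a_{n-1},\a_n\}.$$
The weight $\om$ defines the vector representation of $\mathrm{Spin}_{2n-2}$, with lowest weight
$$\om_n-2(\a_4+\cdots+\a_n)-\a_2-\a_3=\om_1-\om_n.$$
So $\cS=\cE_\om$ again satisfies $\cS^\vee=\cE_{\om'}(-1)$. It has rank $2n-2$ and degree $n-1$, and $\we^2\cS=\cE_{\om_{n-1}}$. The classical decomposition of the tensor product of two spaces of harmonic polynomials gives
\begin{equation}\label{harm}
\cE_{a\om}\ot\cE_{b\om'}=\bigoplus_{\substack{i,j\ge 0\\ i+j\le\min(a,b)}}
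\cE_{(a+b-2i-2j)\om_n+i\om_{n-1}}(j).
\end{equation}
Here $j$ counts the contractions with the quadratic form $\Sym^2\cS\ra\cO(1)$.

\medskip\noindent {\it Definition}. We call {\it tautological} the bundles $\cS$ of these two examples. The {\it depth} of $\cS$ is the number of nodes in the connected component of $\a$ in $\Delta\setminus J$. A bundle has {\it level} $j$ if it is of the form $\cE_\la(j)$, where $\la$ is a non negative combination of the weights $\om_\beta$ with $\beta\in J$.

\medskip
We write $\cS_a=\cE_{a\om}$ and $\cS'_a=\cE_{a\om'}$, so that $\cS_a^\vee=\cS'_a(-a)$. All we need from (\ref{pieri}) and (\ref{harm}) is the following. The summands of $\cS_a\ot\cS'_b$ have levels between $0$ and $\min(a,b)$, and exactly one has level $\min(a,b)$. This summand is $\cS_{a-b}(b)$ if $a\ge b$, and $\cS'_{b-a}(a)$ if $a\le b$.

\subsection{Bott's theorem}
Let $\rho$ be the sum of the fundamental weights. A bundle is {\it acyclic} if all its cohomology groups vanish.

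\begin{theo}[Bott \cite{bott}]
If $\la+\rho$ vanishes on some coroot, then $\cE_\la$ is acyclic. If not, let $w$ be the element of the Weyl group for which $w(\la+\rho)$ is dominant. Then the cohomology of $\cE_\la$ is concentrated in degree $\ell(w)$, where it is dual to $V_{w(\la+\rho)-\rho}$.
\end{theo}

\begin{lemm}\label{level}
Let $\cS$ be a tautological bundle of depth $d$. For $1\le j\le d$, every bundle of level $-j$ is acyclic.
\end{lemm}

\proof Choose a connected subdiagram of $\Delta\setminus J$ with $j$ nodes, one of which is $\a$. The sum $\gamma^\vee$ of the corresponding simple coroots is a coroot. If $\la$ is a combination of the $\om_\beta$ with $\beta\in J$, then
$$\langle\la-j\om_\a+\rho,\gamma^\vee\rangle=0-j+j=0,$$
and Bott's theorem applies. \qed

\section{Exceptional bundles}

\subsection{Destabilizing triples}
A vector bundle $F$ is {\it exceptional} if $\Ext^\bullet(F,F)=\CC$. A sequence $F_1,\ldots,F_m$ of exceptional bundles is {\it strongly exceptional} if $\Ext^q(F_i,F_j)=0$ whenever $i>j$ or $q>0$.

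Exceptional bundles are stable on $\PP^2$ \cite{DLP,GR}, and more generally on del Pezzo surfaces, for the anticanonical polarization (see \cite{KO}). Zube proved that they are stable on $\PP^3$ \cite{zu}. We refer to \cite{ru} for a survey of the problem of extending this theory to other Fano manifolds. The most favourable case would seem to be that of generalized Grassmannians, where there is no polarization to choose and the irreducible bundles are stable. Faini showed that a simple homogeneous bundle need not be stable \cite{fa}, but her example is on $\PP^2$, so it is not exceptional. To our knowledge, no unstable exceptional bundle was known on a Fano manifold of Picard number one.

Our examples are obtained by mutations, in the sense of \cite{GR,bo}. We include the short proof of the statement we need.

\begin{prop}\label{mut}
Let $A_1,\ldots,A_r,C,D$ be a strongly exceptional sequence of homogeneous bundles on $X$. Suppose that
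\begin{enumerate}
\item $\Hom(A_i,A_j)=0$ for $i\ne j$, and $\Hom(A_i,C)=0$ for all $i$;
\item $H_i=\Hom(A_i,D)$ is non zero for all $i$;
\item the evaluation map $\Hom(C,D)\ot C\ra D$ is surjective.
\end{enumerate}
Let $B$ be the kernel of this map. Then there is a homogeneous exceptional bundle $E$ fitting into an exact sequence
$$0\ra B\ra E\ra\bigoplus_{i=1}^rH_i\ot A_i\ra 0.$$
If $\mu(A_i)<\mu(B)$ for all $i$, then $E$ is unstable.
\end{prop}

\proof The sequence $0\ra B\ra\Hom(C,D)\ot C\ra D\ra 0$ shows that $\Ext^\bullet(C,B)=0$, and that $\Ext^\bullet(D,B)$ is $\CC$, placed in degree one. Therefore $\Ext^\bullet(B,B)=\CC$. The same sequence shows that $\Ext^\bullet(B,A_i)=0$, and that $\Ext^\bullet(A_i,B)$ is $H_i$, placed in degree one.

Let $E$ be the extension defined by the canonical element of
$$\bigoplus_iH_i^\vee\ot\Ext^1(A_i,B)=\bigoplus_iH_i^\vee\ot H_i.$$
This element is $G$-invariant, so $E$ is homogeneous. When we apply $\Hom(A_i,-)$ to the extension, the connecting map is the identity of $H_i$. Hence $\Ext^\bullet(A_i,E)=0$, and
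$$\Ext^\bullet(E,E)=\Ext^\bullet(B,E)=\Ext^\bullet(B,B)=\CC.$$
Finally, $\mu(E)$ is an average of $\mu(B)$ and the $\mu(A_i)$, with positive coefficients. Under the last assumption we get $\mu(E)<\mu(B)$. \qed

\medskip
When $r=1$, all these conditions hold and $\mu(A)<\mu(B)$, we say that $(A,C,D)$ is a {\it destabilizing triple}. Tautological bundles provide candidates.

\begin{lemm}\label{triple}
Let $\cS$ be a tautological bundle of depth $d$, let $2\le a\le d$, and set $A=\cS_a(1-a)$. Then $A,\cO,\cS$ is a strongly exceptional sequence satisfying conditions {\rm (1)--(3)} of Proposition \ref{mut}.

If $a<d$, the resulting bundle $E$ remains exceptional on every smooth hyperplane section of $X$.
\end{lemm}

\proof We have $A^\vee=\cS'_a(-1)$. The following table lists the summands of the bundles whose cohomology we need.
$$\begin{array}{l|c|c}
\text{bundle} & \text{negative levels} & \text{summand of level }0\\ \hline
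A^\vee\ot A=\cS_a\ot\cS'_a(-a) & -a,\ldots,-1 & \cO\\
\cS^\vee\ot\cS=\cS_1\ot\cS'_1(-1) & -1 & \cO\\
A=\cS_a(1-a) & 1-a & \text{none}\\
\cS^\vee\ot A=\cS_a\ot\cS'_1(-a) & -a,\ 1-a & \text{none}\\
\cS^\vee=\cS'_1(-1) & -1 & \text{none}\\
A^\vee=\cS'_a(-1) & -1 & \text{none}\\
A^\vee\ot\cS=\cS_1\ot\cS'_a(-1) & -1 & \cS'_{a-1}\\
\cS & \text{none} & \cS
\end{array}$$
The summands of negative level are acyclic by Lemma \ref{level}. Those of level zero are globally generated and have no higher cohomology. This proves the first claim, with $\Hom(A,\cS)=V_{(a-1)\om'}^\vee$.

After a twist by $\cO(-1)$, all the levels lie between $-a-1$ and $-1$. So if $a<d$, we have $\Ext^\bullet(M,M'(-1))=0$ for all $M,M'$ among $A,\cO,\cS$. The sequences defining $B$ and $E$ then show that $E^\vee\ot E(-1)$ is acyclic. Hence restricting $E^\vee\ot E$ to a hyperplane section does not change its cohomology. \qed

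\medskip
Let $N=\dim V_\om$. The slopes to be compared are
\begin{equation}\label{slopes}
\mu(A)=a\mu(\cS)+1-a,\qquad \mu(B)=-\frac{\deg\cS}{N-\rk\cS}.
\end{equation}

\medskip\noindent {\it Example 3}. On $Gr(2,5)$, let $U$ and $Q$ be the universal subbundle and quotient. The bundle $\cS=U^\vee$ has depth three. For $a=3$ we get an exceptional bundle of rank $63$,
$$0\ra Q^\vee\ra E\ra(\Sym^3U^\vee)(-2)^{\op 15}\ra 0.$$
Its slope is $-31/63$, while its subbundle $Q^\vee$ has slope $-1/3$.

\medskip\noindent {\it Example 4}. On the Cayley plane, $\cS$ has rank ten and depth four. The bundles $\cS,\cS_2,\cS_3$ were shown to be exceptional by Manivel \cite{ma}, by the same kind of application of Bott's theorem, and the vanishings used above can be found there for this variety. For $a=3$ we get
$$0\ra B\ra E\ra\cS_3(-2)^{\op 351}\ra 0,$$
where $B$ has slope $-5/17$ and the quotient has slope $-1/2$.

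\subsection{Lagrangian Grassmannians}
On $X=LG(n,2n)$ the tautological bundles have depth one, and Lemma \ref{triple} does not apply. We will use instead a bundle $A$ which is not irreducible, of the kind constructed by Kuznetsov and Polishchuk \cite{KP}. Throughout this subsection we assume that $n\ge 4$.

Let $U\subset V\ot\cO$ be the universal subbundle, where $V=\CC^{2n}$. We identify a non increasing sequence $\la=(\la_1,\ldots,\la_n)$ of integers with the corresponding Schur power of $U^\vee$. In these coordinates $\rho=(n,\ldots,1)$, and Bott's theorem gives three rules:
\begin{itemize}
\item if $\la_n=-1$, the bundle is acyclic;
\item if $\la_{n-1}=0$ and $\la_n=-3$, the bundle is acyclic;
\item if $\la_{n-1}=0$ and $\la_n=-2$, its only cohomology group is $H^1=V_{(\la_1,\ldots,\la_{n-1},0)}$.
\end{itemize}

Since $\Omega^1_X=\Sym^2U$, the first Chern class of $\cO(1)$ is an element $e$ of $H^1(X,\Sym^2U)$. Multiplication by $e$ defines an invariant extension
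\begin{equation}\label{defA}
0\ra\Sym^3U\ra A\ra U\ra 0.
\end{equation}

\begin{lemm}\label{lg1}
The sequence $\we^2U,U$ is strongly exceptional, and moreover $\Ext^\bullet(\Sym^3U,\we^2U)=0$. For $M=U$, $\we^2U$, $\Sym^3U$, we have respectively
$$\Hom(M,U)\simeq\Ext^1(M,\Sym^3U)\simeq\CC,\quad V^\vee,\quad\Sym^2V^\vee.$$
The other groups $\Ext^q(M,U)$ and $\Ext^q(M,\Sym^3U)$ vanish, except for $\Hom(\Sym^3U,\Sym^3U)=\CC$.
\end{lemm}

\proof Pieri's rule gives the following decompositions, where the dots stand for a possibly empty string of zeros:
\begin{align*}
U^\vee\ot U&=\cO\op(1,\ldots,-1),\\
\we^2U^\vee\ot\we^2U&=\cO\op(1,\ldots,-1)\op(1,1,\ldots,-1,-1),\\
U^\vee\ot\we^2U&=(\ldots,-1)\op(1,\ldots,-1,-1),\\
\Sym^3U^\vee\ot\we^2U&=(2,\ldots,-1)\op(3,\ldots,-1,-1),\\
\we^2U^\vee\ot U&=U^\vee\op(1,1,\ldots,-1),\\
\Sym^3U^\vee\ot U&=\Sym^2U^\vee\op(3,\ldots,-1),\\
U^\vee\ot\Sym^3U&=(\ldots,-2)\op(1,\ldots,-3),\\
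\we^2U^\vee\ot\Sym^3U&=(1,\ldots,-2)\op(1,1,\ldots,-3),\\
\Sym^3U^\vee\ot\Sym^3U&=\cO\op(1,\ldots,-1)\op(2,\ldots,-2)\op(3,\ldots,-3).
\end{align*}
Since $n\ge 4$, every non dominant summand is covered by one of the three rules. \qed

\begin{lemm}\label{lg2}
For $M=U$, $\we^2U$ and $\Sym^3U$, the connecting map
$$\Hom(M,U)\ra\Ext^1(M,\Sym^3U)$$
of the extension {\rm (\ref{defA})} is an isomorphism.
\end{lemm}

\proof The two spaces have the same dimension, so it is enough to show that no non zero morphism $M\ra U$ lifts to $A$.

An isotropic subspace $W\subset V$ of dimension $n-1$ defines a line $\ell\subset X$, on which $U|_\ell\simeq(W\ot\cO_\ell)\op\cO_\ell(-1)$. The only contribution to $H^1(\ell,\Sym^2U|_\ell)$ comes from the summand $\cO_\ell(-2)$. The restriction of $e$ generates this group, since its image in $H^1(\ell,\Omega^1_\ell)$ is non zero. As $W\ot\cO_\ell(-2)$ is a direct summand of $\Sym^3U|_\ell$, multiplication by $e$ is an injective map
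$$W=H^0(\ell,U|_\ell)\ra H^1(\ell,\Sym^3U|_\ell).$$
Consequently, a morphism $M\ra U$ that lifts to $A$ induces the zero map $H^0(\ell,M|_\ell)\ra W$, for every $W$.

By Lemma \ref{lg1}, a morphism $M\ra U$ is respectively a homothety, the contraction with a linear form on $V$, or the contraction with a quadratic form on $V$. Suppose that it is non zero. In the last two cases, choose $W$ on which the form does not vanish identically. Then the induced map $W\ra W$, $\we^2W\ra W$ or $\Sym^3W\ra W$ is non zero, so the morphism does not lift. \qed

\begin{lemm}\label{lg3}
The triple $(A,\we^2U,U)$ is destabilizing.
\end{lemm}

\proof By the two previous lemmas,
$$\Ext^\bullet(U,A)=\Ext^\bullet(\we^2U,A)=0,\qquad\Ext^\bullet(\Sym^3U,A)=\CC.$$
In particular $A$ is exceptional. Lemma \ref{lg1} also shows that $\Ext^\bullet(A,\we^2U)=0$, and that $\Ext^\bullet(A,U)$ is non zero and concentrated in degree zero. The contraction $V^\vee\ot\we^2U\ra U$ is surjective, so only the slopes remain to be compared.

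The kernel $B$ has rank $n(n^2-n-1)$ and degree $1-2n(n-1)$. With $t=(n+1)(n+2)/6\ge 5$, the bundle $A$ has rank $n(t+1)$ and degree $-3t-1$. Hence
$$-n\mu(A)=3-\frac{2}{t+1}\ge\frac{8}{3}>2+\frac{1}{n^2-n-1}=-n\mu(B),$$
as required. \qed

\subsection{Unstable exceptional bundles}
We are now in a position to go through all the generalized Grassmannians.

\begin{theo}\label{main}
Let $X$ be a rational homogeneous space of Picard number one. Suppose that $X$ is not a projective space, a quadric, or one of
$$G_2/P_2,\quad LG(3,6),\quad OG(2,7),\quad F_4/P_1,\quad E_7/P_7,\quad E_8/P_8.$$
Then $X$ carries a homogeneous exceptional vector bundle which is not semistable.
\end{theo}

\proof Suppose first that $\a$ is not an end of the diagram $\Delta$. Then $\Delta\setminus\{\a\}$ has a tail. A tail with $k-1$ nodes gives a tautological bundle of rank $k$, degree one and depth $d=\rk G-k+1$.

We can choose a tail with $d\ge 3$ in types $D$, $E$ and $F$. The same holds for $Gr(k,n)$ with $n\ge 5$, since we may assume that $k\le n/2$, and for $B_n/P_k$ and $C_n/P_k$ with $k\le n-2$. In all these cases we apply Lemma \ref{triple} with $a=3$. Since $N\ge\rk G+1\ge k+3$, formula (\ref{slopes}) gives
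$$\mu(A)=\frac{3}{k}-2\le-\frac12<-\frac13\le-\frac{1}{N-k}=\mu(B).$$
For $B_n/P_k$ and $C_n/P_k$ with $k=n-1\ge 3$, the depth is two and we take $a=2$. Then $N\ge 2k+2$, and
$$\mu(A)=\frac{2}{k}-1\le-\frac13<-\frac15\le-\frac{1}{N-k}=\mu(B).$$
So we have a destabilizing triple, and Proposition \ref{mut} applies.

This leaves the quadric $Gr(2,4)$, the excluded variety $OG(2,7)$, and $IG(2,6)$. On $Gr(2,6)$ the depth is four. By the second part of Lemma \ref{triple}, the bundle constructed there with $a=3$ restricts to an exceptional bundle on $IG(2,6)$. The restriction of $B$ still destabilizes it.

\smallskip
Suppose now that $\a$ is an end of $\Delta$. In view of the identifications of the first section, $X$ is one of
$$LG(n,2n)\ (n\ge 4),\quad D_n/P_n\ (n\ge 5),\quad E_n/P_2,\quad E_n/P_1,\quad F_4/P_4.$$
The first case is Lemma \ref{lg3}. In the next three, Examples 1 and 2 provide a tautological bundle of depth $n-2\ge 3$, and we take $a=3$. We have $N=2n$ in type $D_n$, and $N=27,56,248$ in types $E_6,E_7,E_8$. The slopes are:
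$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c}
X & \mu(\cS) & \mu(A) & \mu(B)\\ \hline
D_n/P_n & \frac2n & \frac6n-2 & -\frac2n\\
E_6/P_2,\ E_7/P_2,\ E_8/P_2 & \frac3n & -\frac12,\ -\frac57,\ -\frac78 & -\frac17,\ -\frac{3}{49},\ -\frac{1}{80}\\
E_6/P_1,\ E_7/P_1,\ E_8/P_1 & \frac12 & -\frac12 & -\frac{5}{17},\ -\frac{3}{22},\ -\frac{7}{234}
\end{array}$$
In each case $\mu(A)<\mu(B)$. Finally, the depth is four on $E_6/P_1$, so the bundle of Example 4 restricts to an unstable exceptional bundle on $F_4/P_4$. \qed

\medskip
One might hope that stability holds at least for the bundles obtained by mutating a standard collection, or that it can only fail by a bounded amount. Neither is true.

\begin{theo}\label{long}
For $n\ge 7$, there is an exceptional bundle on $Gr(3,n)$ whose Harder--Narasimhan filtration has $\lfloor(n+2)/3\rfloor$ graded pieces, with extreme slopes $-1-\frac{1}{n-3}$ and $-\frac{n-2}{3}$. It belongs to a full exceptional collection obtained from Kapranov's collection by mutations.
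\end{theo}

\proof Let $m=n-3$, and let $U$ and $Q$ be the universal bundles. By \cite{ka}, the Schur powers $\Sigma^\la U$, for the partitions $\la$ with at most three rows and $m$ columns, form a full strongly exceptional collection when ordered by decreasing size. Moreover $\Hom(\Sigma^\la U,\Sigma^\nu U)\ne 0$ if and only if $\nu\subset\la$. Take
$$C=\we^3U,\qquad D=\we^2U,\qquad A_i=\Sigma^{(m-2i,\,1+i,\,0)}U\quad\text{for}\quad 0\le i\le\frac{m-1}{3}.$$
There are $\lfloor(n-1)/3\rfloor$ bundles $A_i$. Their partitions are pairwise incomparable. Each of them contains $(1,1,0)$, does not contain $(1,1,1)$, and has size $m+1-i\ge 4$. Since $C=\cO(-1)$ and $D=U^\vee(-1)$, Proposition \ref{mut} applies with $B=Q^\vee(-1)$.

The bundles $B$ and $A_i$ are irreducible, hence stable. The slopes of the $A_i$ are distinct, and
$$\mu(A_i)=-\frac{m+1-i}{3}\le-\frac43<-1-\frac1m=\mu(B).$$
So the graded pieces of the Harder--Narasimhan filtration of $E$ are $B$ and the $H_i\ot A_i$.

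For the last claim, move all the other members of Kapranov's collection to the left of the $A_i$, $C$ and $D$ by left mutations. Up to shift, $B$ is then the left mutation of $D$ through $C$, and $E$ is the left mutation of $B$ through the $A_i$. \qed

\medskip\noindent {\it Remark}. Let $Y$ be a smooth anticanonical divisor in one of the varieties of Theorem \ref{main}. By Serre duality and the restriction sequence, $E|_Y$ is spherical: its only self-extensions are $\CC$ in degrees $0$ and $\dim Y$. It is still unstable. So Mukai's theorem that spherical bundles on a K3 surface of Picard number one are stable \cite{mu} does not extend to Calabi--Yau manifolds of Picard number one. Example 3 gives a counterexample in dimension five.

\medskip
We have not decided the question for the varieties excluded from Theorem \ref{main}. Our construction starts from two exceptional bundles $A$ and $C$ of different slopes, with no extensions in either direction. On $F_4/P_1$, $E_7/P_7$ and $E_8/P_8$ we expect that suitable pairs exist among homogeneous bundles that are not irreducible, as for the Lagrangian Grassmannians. For projective spaces the construction gives no evidence against stability.

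\end{document}
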